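\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Joint law of eigenvalues and eigenvector overlaps\\ at the edge of the real elliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the joint density of any number of eigenvalues of the real elliptic ensemble, real or complex, together with all their diagonal and off-diagonal eigenvector overlaps. At the spectral edge and at weak non-normality, $1-\tau=b^2N^{-1/3}$, it converges to an explicit matrix integral built from deformed Airy functions. The convergence holds in total variation on half-planes, at the rate $N^{-1/3}$, uniformly in bounded $b$. For one eigenvalue we recover a formula of Tarnowski and show that the rate is sharp. We deduce the limiting joint law of the rightmost eigenvalue and its condition number. We also find the edge limit of the density whenever $b\to\infty$.
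\end{abstract}

\section{Introduction}

The eigenvalue correlations of Gaussian real asymmetric matrices are known for any number of points \cite{FN}. Our knowledge of the eigenvectors is less complete. If left and right eigenvectors are normalized by $\langle L_i|R_j\rangle=\delta_{ij}$, their non-orthogonality is measured by the overlaps $O_{ij}=\langle L_i|L_j\rangle\langle R_j|R_i\rangle$ of Chalker and Mehlig \cite{CM}. The self-overlap $O_{ii}$ is the squared condition number of the eigenvalue $\lambda_i$.

The law of one self-overlap in the Ginibre ensembles was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{F}, and its universality was proved by Osman \cite{Osman}. A conjugate pair in the bulk of a real i.i.d.\ matrix was treated recently in \cite{Pair}. Moments of overlaps at several eigenvalues were studied in \cite{BD,ATTZ,CXR}.

The real elliptic ensemble is the law
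\begin{equation}
C_N^{-1}e^{-q(X)/2\eps}dX,\qquad q(X)=\tr(XX^T-\tau X^2),\qquad \eps=1-\tau^2,\qquad 0\le\tau<1,
\end{equation}
on real $N\times N$ matrices, with $C_N=(2\pi)^{N^2/2}(1+\tau)^{N/2}\eps^{N(N-1)/4}$. At the edge, its eigenvalue statistics pass from the symmetric to the asymmetric class when $1-\tau$ is of order $N^{-1/3}$. See \cite{AP,ByunLee}, and \cite{Bender,BL} for complex matrices. Mean self-overlaps of its complex eigenvalues were obtained in \cite{CFW,CW}.

Fyodorov and Tarnowski \cite{FT} found the joint density of one real eigenvalue and its self-overlap for finite $N$. Tarnowski \cite{T} computed its limit in the critical edge regime. Let $\tau=1-b^2N^{-1/3}$, $\lambda_i=(1+\tau)\sqrt N+\zeta N^{-1/6}$ and $u=b^2/(O_{ii}-1)$. His theorem says that for fixed $b>0$ the density of $(\zeta,u)$ converges pointwise to
\begin{equation}\label{eq:Tar}
e^{\zeta u-b^2u^2/2-u^3/3}\,\big(\cT_0+u\cT_1+u^2\cT_2+u^3\cT_3\big).
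\end{equation}
The coefficients involve the deformed Airy function $f(\zeta)=\Ai_b(\zeta)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{z^3/3+b^2z^2/2-z\zeta}dz$:
\begin{align*}
\cT_3&=\int_\zeta^\infty(f'^2-ff''), & \cT_1&=-\zeta\cT_3+\tfrac12f^2+b^2\int_\zeta^\infty f^2,\\
\cT_2&=b^2\cT_3+\int_\zeta^\infty f^2, & \cT_0&=-\cT_3+\tfrac12b^2f^2-\tfrac12ff'-\zeta\int_\zeta^\infty f^2 .
\end{align*}
This is a one-point function. It does not describe several condition numbers jointly, off-diagonal overlaps or complex eigenvalues. Nor does it give the condition number of the rightmost eigenvalue, which decides linear stability. We are not aware of an earlier formula for these joint laws at weak non-normality.

All of them are encoded in one family of densities. Call a set $I$ of $k$ eigenvalues a \emph{$k$-cluster} if it is closed under complex conjugation. Let $\Pi_I$ be its spectral projector, and let the columns of $F$ form a uniformly random real orthonormal basis of the range of $\Pi_I$. Define the real $k\times k$ matrices
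\begin{equation}
T_I=F^TXF,\qquad M_I=F^T\Pi_I\Pi_I^TF-1 .
\end{equation}
The spectrum of $T_I$ is $I$, and $M_I$ is almost surely positive definite if $N\ge2k$. If $\pi_i$ are the spectral projectors of $T_I$, then
\begin{equation}\label{eq:overlaps}
O_{ij}=\tr\,\pi_i(1+M_I)\pi_j^\dagger\qquad(\lambda_i,\lambda_j\in I).
\end{equation}
Given a scale $h>0$, we introduce edge variables $(T,U)$ by
\begin{equation}\label{eq:scaling}
T_I=(1+\tau)\sqrt N+\frac{T}{h\sqrt N},\qquad M_I=\frac{1-\tau}{h}\,U^{-1}.
\end{equation}
Let $\cP_N^{(k)}(T,U)$ be the density of the measure $\E\sum_{|I|=k}\delta_{(T,U)}$ with respect to $\prod_{i,j}dT_{ij}\prod_{i\le j}dU_{ij}$. For $k=1$ and $h=N^{-1/3}$ it is the density considered in \cite{T}.

\section{Statement and discussion of the main results}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm, and $A_s,A_a$ for the symmetric and antisymmetric parts of $A$. We put $\sigma_m=2\pi^{m/2}/\Gamma(m/2)$ and $\omega_k=\sigma_1\cdots\sigma_k$. For antisymmetric $A$ and $A'$, let $\Pf(A,L,A')$ be the Pfaffian of $\left(\begin{smallmatrix}A&-L^T\\L&A'\end{smallmatrix}\right)$, with the sign fixed by $\Pf(0,L,0)=\det L$.

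Let $H$ run over Hermitian $p\times p$ matrices, with $dH$ the Euclidean measure of the norm $\|H\|$. Let $B$ run over complex antisymmetric $p\times p$ matrices, with $dB=\prod_{a<c}d^2B_{ac}/\pi$. For a $p\times p$ matrix $Z$ and a polynomial $G$ in the entries of $K,B,\bar B$, define
\begin{equation}\label{eq:bracket}
\langle G\rangle_Z=\frac1{(2\pi)^{p(p+1)/2}}\int dB\,dH\;G\,\Phi,\qquad
\Phi=\exp\tr\Big(\frac{K^3}3+\frac{b^2K^2}2-K(Z+B^\dagger B)\Big),
\end{equation}
where $K=\Delta+iH$. The integral converges absolutely and does not depend on the real positive definite matrix $\Delta$.

The $H$-integral is a deformation of Kontsevich's matrix Airy function \cite{K}. By the Harish-Chandra--Itzykson--Zuber formula,
\begin{equation}\label{eq:HCIZ}
\frac1{(2\pi)^{p(p+1)/2}}\int\Phi\,dH=\frac{\det\big[(-1)^{j-1}\Ai_b^{(j-1)}(z_i)\big]}{\det\big[z_i^{j-1}\big]},
\end{equation}
where $z_1,\dots,z_p$ are the eigenvalues of $Z+B^\dagger B$. A factor $K_{ac}$ in $G$ acts on this expression as $-\partial/\partial Z_{ca}$.

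Finally, $\Omega_k(x)$ is the set of pairs $(T,U)$ such that $U>0$ and every eigenvalue of $T$ has real part greater than $x$.

\begin{theorem}\label{th:main}
Let $k\ge1$, $b_0>0$ and $x\in\mathbb R$. Take $h=N^{-1/3}$ and $\tau=1-b^2h$ with $0<b\le b_0$. There are constants $C,N_0$, depending only on $k,b_0,x$, such that for $N\ge N_0$
\begin{equation}\label{eq:TV}
\int_{\Omega_k(x)}\big|\cP_N^{(k)}-\cP_b^{(k)}\big|\le CN^{-1/3},\qquad \int_{\Omega_k(x)}\cP_b^{(k)}\le C .
\end{equation}
Here, with $p=2k$, $Z=T\oplus T$ and $\Xi$ running over real $k\times k$ matrices,
\begin{multline}\label{eq:main}
\cP_b^{(k)}(T,U)=\frac{\exp\tr\big(TU-\frac12b^2U^2-\frac13U^3\big)}{\omega_k\,\pi^{k^2-k/2}\,b^{k(k-1)}\det U^{k+1/2}}\int d\Xi\;e^{-\cE}\\
\times\Big\langle\Pf\Big(B\otimes U,\ \tfrac12(Z\otimes1-1\otimes\Xi^T)+K\otimes U+1\otimes U(U+b^2),\ B^\dagger\otimes(U+b^2)\Big)\Big\rangle_Z
\end{multline}
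and
\begin{equation}\label{eq:E}
\cE=\frac{\|T_a\|^2+\|\Xi_a\|^2}{2b^2}+\frac{\|\Gamma\|^2}4,\qquad \Gamma=TU^{-1/2}-U^{-1/2}\Xi .
\end{equation}
For fixed $b$, the estimate $\cP_N^{(k)}=\cP_b^{(k)}+O(N^{-1/3})$ also holds locally uniformly in $(T,U)$.
\end{theorem}

By \eqref{eq:overlaps} with $M_I=b^2U^{-1}$, the rescaled eigenvalues of a cluster and all their overlaps are functions of $(T,U)$. Hence every correlation function of eigenvalues and overlaps at the edge converges in total variation at the rate $N^{-1/3}$. No cutoff is imposed on large overlaps, or on the distance between eigenvalues.

\begin{corollary}\label{cor:one}
The function $\cP_b^{(1)}(\zeta,u)$ equals \eqref{eq:Tar}. For fixed $b>0$,
\[
\liminf_{N\to\infty}N^{1/3}\int_{\Omega_1(x)}\big|\cP_N^{(1)}-\cP_b^{(1)}\big|>0 .
\]
If $b\to0$ at any speed, then $\cP_N^{(1)}$ converges in $L^1(\Omega_1(x))$ to \eqref{eq:Tar} with $b=0$.
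\end{corollary}

The rate in \eqref{eq:TV} therefore cannot be improved in the variables \eqref{eq:scaling}. For the eigenvalue density alone, finite size corrections were found in \cite{ByunLee}.

The correlation functions determine the whole edge. Let $I_x$ be the cluster of all eigenvalues whose rescaled real part exceeds $x$. We consider bounded measurable functions $\phi(I)=\phi(T,U)$ of clusters of any size that are invariant under orthogonal conjugation. Let $\nu_+(I)$ be the number of elements of $I$ in the closed upper half-plane, and put
\[
\phi^*(I)=\sum_{J\subset I}(-1)^{\nu_+(I)-\nu_+(J)}\phi(J),
\]
where the sum is over clusters. This is again a function of $(T,U)$, and it does not depend on $N$. Indeed, if $\pi$ is the spectral projector of $T_I$ onto $J$ and $E$ is an orthonormal basis of its range, then $T_J=E^TT_IE$ and $1+M_J=E^T\pi(1+M_I)\pi^TE$.

\begin{theorem}\label{th:right}
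Fix $b>0$, and let $h=N^{-1/3}$ and $\tau=1-b^2h$.

(i) For every $x$, the pair $(T,U)$ of the cluster $I_x$ converges in total variation, and
\[
\lim_{N\to\infty}\E\,\phi(I_x)=\phi(\emptyset)+\sum_{k\ge1}\int_{\Omega_k(x)}\phi^*\,\cP_b^{(k)} .
\]

(ii) Let $\zeta_{\max}$ be the rightmost rescaled eigenvalue with $\im\zeta_{\max}\ge0$, and let $O_{\max}$ be its self-overlap. The pair $(\zeta_{\max},O_{\max})$ converges in total variation to a probability law. For bounded measurable $g$ vanishing on $\re\zeta\le x$,
\begin{equation}\label{eq:right}
\lim_{N\to\infty}\E\,g(\zeta_{\max},O_{\max})=\sum_{k\ge1}\int_{\Omega_k(x)}(-1)^{\nu_+-1}\,g(\zeta_{\min},O_{\min})\,\cP_b^{(k)} .
\end{equation}
Here $\zeta_{\min}$ is the leftmost eigenvalue of $T$ in the closed upper half-plane, and $O_{\min}$ is its self-overlap \eqref{eq:overlaps}.

Both series converge absolutely.
\end{theorem}

Tarnowski's density is the first term of \eqref{eq:right}. Our last theorem covers the remaining range of $\tau$, so that every sequence $\tau_N$ splits into subsequences to which either it or Theorem~\ref{th:main} applies.

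\begin{theorem}\label{th:strong}
Let $\tau=\tau_N\in[0,1)$ satisfy $N^{1/3}(1-\tau)\to\infty$, and take $h=(N\eps)^{-1/2}$. Then $\cP_N^{(k)}$ converges pointwise, and in $L^1(\{\|T\|\le R,\ U>0\})$ for every $R$, to
\begin{multline}\label{eq:strong}
\cP_\infty^{(k)}(T,U)=\frac{2^{2k^2-k}\exp\big(\tr(TU-\frac14U^2)-\|T_a\|^2-\|\tilde T_a\|^2\big)}{\omega_k(2\pi)^{k(k+1)/2}\det U^{(k+1)/2}}\\
\times\int dB\;e^{-\tr(Z+B^\dagger B)^2}\Pf\big(2B\otimes U,\ Z\otimes1-1\otimes\tilde T^T+1\otimes U,\ B^\dagger\otimes1\big),
\end{multline}
where $Z=T\oplus T$ and $\tilde T=U^{1/2}TU^{-1/2}$.
\end{theorem}

For $k=1$ this reads $\frac1{2\pi}e^{\zeta u-u^2/4}\int_0^\infty(u+2s)e^{-2(\zeta+s)^2}ds$. This is the density found for fixed $\tau$ in \cite{F,FT}, and obtained in \cite{T} as the limit of \eqref{eq:Tar} as $b\to\infty$.

\begin{remark}
The constant in \eqref{eq:TV} depends on $k$, and we prove no rate in Theorems~\ref{th:right} and~\ref{th:strong}. For $k\ge2$ we have not reduced \eqref{eq:main} to one-dimensional integrals of Airy functions.
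\end{remark}

Several ingredients are borrowed. The partial Schur decomposition goes back to \cite{EKS}, and its use for overlaps together with Grassmann integration is due to Fyodorov \cite{F}. Lemma~\ref{lem:dual} is a weighted form of known dualities for characteristic polynomials \cite{APS,SS,TZ}. For Hermitian matrices, such dualities are known to produce Kontsevich integrals at the edge \cite{BH}. The sign variables in Section~\ref{sec:right} are those of Tribe and Zaboronski \cite{TZ}.

Section~\ref{sec:rep} derives an exact formula for all $N\ge2k$ and all $\tau$. Theorem~\ref{th:main} is proved in Section~\ref{sec:saddle}, and Corollary~\ref{cor:one} in Section~\ref{sec:one}. Theorems~\ref{th:right} and~\ref{th:strong} are proved in Sections~\ref{sec:right} and~\ref{sec:strong}.

\section{Proofs of the results}

\subsection{Integral representations}\label{sec:rep}

Let $H_0$ and $B_0$ be independent $p\times p$ matrices with laws $(2\pi)^{-p^2/2}e^{-\|H_0\|^2/2}dH_0$ and $e^{-\|B_0\|^2/2}dB_0$. A Kronecker product acts on matrices by $(A\otimes A')\psi=A\psi A'^T$.

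\begin{lemma}\label{lem:dual}
Let $X'$ be a centred real Gaussian $n\times n$ matrix with
$\E x_{ij}x_{lm}=\alpha_i\beta_j\delta_{il}\delta_{jm}+\tau\gamma_i\gamma_j\delta_{im}\delta_{jl}$, and regard $\alpha,\beta,\gamma$ as diagonal matrices. For complex matrices $Z_0$ and $X_0$ of sizes $p$ and $n$,
\[
\E\det\big(Z_0\otimes1-1\otimes(X_0+X')^T\big)=\E\Pf\big(B_0\otimes\alpha,\ Z_0\otimes1-1\otimes X_0^T+i\sqrt\tau H_0\otimes\gamma,\ B_0^\dagger\otimes\beta\big).
\]
\end{lemma}

\begin{proof}
The Pfaffian $\Pf(A,L,A')$ is the Berezin integral of $\exp(\frac12\psi^TA\psi+\bar\psi^TL\psi+\frac12\bar\psi^TA'\bar\psi)$. On the left, $X'$ enters through $\exp(-\sum x_{ij}\bar\psi_{aj}\psi_{ai})$. The mean of this factor is
\[
\exp\Big(-\sum_{a<c}P_{ac}\bar P_{ac}-\frac\tau2\sum_{a,c}S_{ac}S_{ca}\Big),
\]
where $P_{ac}=\sum_i\alpha_i\psi_{ai}\psi_{ci}$, $\bar P_{ac}=\sum_i\beta_i\bar\psi_{ai}\bar\psi_{ci}$ and $S_{ac}=\sum_i\gamma_i\bar\psi_{ai}\psi_{ci}$. It is also the mean of $\exp\big(\sum_{a<c}(B_{0,ac}P_{ac}-\bar B_{0,ac}\bar P_{ac})+i\sqrt\tau\sum_{a,c} H_{0,ac}S_{ac}\big)$.
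\end{proof}

\begin{proposition}\label{prop:exact}
Let $r=N-2k\ge0$ and $p=2k$. The density of $\E\sum_{|I|=k}\delta_{(T_I,M_I)}$ at $(T_0,M)$ is
\begin{multline}\label{eq:exact}
c_{N,k}\frac{\det(1-W)^{r/2}}{\det M^{1/2}}\int d\Xi_0\,\exp\Big(-\frac{q(T_0)+q(\Xi_0)+\|T_0M^{1/2}-M^{1/2}\Xi_0\|^2}{2\eps}\Big)\\
\times\E\Big[\Pf(B_0,K_0,B_0^\dagger)^r\,\Pf\big(B_0\otimes W,\ L_0,\ B_0^\dagger\otimes(\tau^2W+\eps)\big)\Big].
\end{multline}
Here $W=\eps(M+\eps)^{-1}$, $Z_0=T_0\oplus T_0$, $K_0=Z_0+i\sqrt\tau H_0$, and
\begin{gather*}
L_0=Z_0\otimes(1-W)+K_0\otimes W-1\otimes(\Xi_0+i\Theta)^T,\qquad
\Theta=W^{1/2}\big(GW^{1/2}+\sqrt\eps\,G'(1-W)^{1/2}\big),\\
c_{N,k}^{-1}=\omega_k(2\pi)^{k^2}(1+\tau)^k\eps^{k^2-k/2}\prod_{j=1}^k(N-2j)!\,.
\end{gather*}
The matrices $G,G'$ are $k\times k$ elliptic matrices with parameters $\tau$ and $0$, and $G,G',H_0,B_0$ are independent.
\end{proposition}

\begin{proof}
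Put $n=N-k$. In an orthonormal basis that starts with $F$, we have $X=\left(\begin{smallmatrix}T_0&S\\0&X'\end{smallmatrix}\right)$. Tilting the invariant subspace by an $n\times k$ matrix $A$ changes the lower left block by $AT_0-X'A$, to first order. The Jacobian of the decomposition is therefore $|D|$, where $D=\det(T_0\otimes1-1\otimes X'^T)$. By the area formula, $(T_0,S,X')$ has intensity
\begin{equation}\label{eq:schur}
\frac{\sigma_N\cdots\sigma_{n+1}}{\omega_k}\,C_N^{-1}\,|D|\exp\Big(-\frac{q(T_0)+\|S\|^2+q(X')}{2\eps}\Big).
\end{equation}
The first factor is the volume of the Grassmannian.

In the same basis $\Pi_I=\left(\begin{smallmatrix}1&V\\0&0\end{smallmatrix}\right)$, where $S=T_0V-VX'$. Thus $M=VV^T$, which also proves \eqref{eq:overlaps}. Passing from $S$ to $V$ gives a second factor $|D|$. In polar coordinates, $dV$ becomes $2^{-k}\sigma_n\cdots\sigma_{r+1}\det M^{(r-1)/2}dM$. By orthogonal invariance we may take $V=(M^{1/2},0)$ and $M=\operatorname{diag}(m_i)$.

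Let $\Xi_0$ be the upper left $k\times k$ block of $X'$. Then
\[
\|S\|^2=\|T_0M^{1/2}-M^{1/2}\Xi_0\|^2+\sum_{i\le k<j}m_ix_{ij}^2 .
\]
The entries of $X'$ outside $\Xi_0$ therefore carry a centred Gaussian weight, of total mass $C_r(2\pi\eps)^{kr}\det(M+\eps)^{-r/2}$. Put $m_i=0$ for $i>k$, and $w_i=\eps/(m_i+\eps)$. Inverting $2\times2$ quadratic forms shows that these entries have the covariance of Lemma~\ref{lem:dual}, with
\[
\alpha_i=\gamma_i=w_i,\qquad \beta_i=(1+m_i)w_i=\tau^2w_i+\eps .
\]

The entries of $\Theta$ have the covariance given by the same formula with all indices at most $k$. If $\Theta'$ is an independent copy of $\Theta$, then replacing $\Xi_0$ by $\Xi_0+i\Theta+\Theta'$ does not change the mean of a polynomial. We make this replacement in $D^2=\det(Z_0\otimes1-1\otimes X'^T)$ and apply the lemma with $X_0=(\Xi_0+i\Theta)\oplus0$. The Pfaffian factorizes, and each index $i>k$ contributes $\Pf(B_0,K_0,B_0^\dagger)$. The constant follows from $\sigma_m\sigma_{m-1}=2(2\pi)^{m-1}/(m-2)!$.
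\end{proof}

We now insert \eqref{eq:scaling}, for an arbitrary $h$. Put
\[
\ell=\frac1{h\sqrt N},\qquad \mu^2=\frac{1-\tau}h,\qquad Y=U(1+hU)^{-1},\qquad y=hY .
\]
Then $W=(1+\tau)y(1+\tau y)^{-1}\le2hU$. Substitute $\Xi_0=(1+\tau)\sqrt N(1-y)+\ell\,\Xi$. Since $yM=(1-\tau)(1-y)$, the terms of the exponent that are linear in $\Xi$ cancel. With Stirling's formula, \eqref{eq:exact} becomes
\begin{equation}\label{eq:scaled}
\cP_N^{(k)}=\frac{(1+O(N^{-1}))\,\mu^{k^2}\ell^{4k^2}}{\omega_k(2\pi)^{k^2+k/2}(1+\tau)^k(N\eps)^{k^2-k/2}\det U^{k+1/2}}\int d\Xi\;e^{\Psi_N}\,\frac{\E\big[\Pf(B_0,K_0,B_0^\dagger)^r\,\Upsilon_N\big]}{N^{kr}e^{\tau Nk+\tr Z/h}} .
\end{equation}
The factor $1+O(N^{-1})$ depends only on $N$ and $k$, and $\Upsilon_N$ is the second Pfaffian in \eqref{eq:exact} with all entries divided by $\ell$. Moreover,
\begin{align}
\Psi_N&=\frac r2\tr\varphi(y)+k(1+\tau)\tr y+\tr TY-\frac{\ell^2}{2\eps}\big(q(T)+q(\Xi)+\mu^2\|\Gamma\|^2\big),\label{eq:Psi}\\
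\frac{L_0}\ell&=Z\otimes(1-W)-1\otimes\Xi^T+\frac{K_0-\sqrt N}\ell\otimes W+hN\,1\otimes W(1-\tau+\tau y)-\frac i\ell\,1\otimes\Theta^T,\label{eq:L}
\end{align}
where
\[
\varphi(y)=\log\frac{1-y}{1+\tau y}+(1+\tau)y=-\sum_{j\ge2}\frac{1-(-\tau)^j}{j}\,y^j .
\]
Let $\chi(y)=\operatorname{artanh}y-y$. For corresponding eigenvalues $u,Y,y$ of the three matrices we have $e^{2\chi(y)+2y}=1+2hu$, and
\begin{equation}\label{eq:chi}
-\varphi(y)\ge\tfrac12\eps y^2+\chi(y),\qquad \chi(y)\ge\tfrac13y^3,\qquad 1+u\le(1+Y)e^{2+2\chi(y)} .
\end{equation}

For the first Pfaffian we use the identity
\begin{equation}\label{eq:Q}
\Pf(\beta,1+\kappa,\beta^\dagger)^2=\det(1+Q),\qquad Q=\begin{pmatrix}\kappa&\beta^\dagger\\-\beta&\kappa^T\end{pmatrix}.
\end{equation}
For small $\kappa$ and $\beta$ it gives
\begin{multline}\label{eq:logPf}
\log\Pf(\beta,1+\kappa,\beta^\dagger)=\tr\Big(\kappa-\frac{\kappa^2}2+\frac{\kappa^3}3+\frac{\beta^\dagger\beta}2-\kappa\beta^\dagger\beta-\frac{(\beta^\dagger\beta)^2}4\Big)\\
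+O\big(\|\kappa\|^4+\|\kappa\|^2\|\beta\|^2+\|\kappa\|\|\beta\|^4+\|\beta\|^6\big).
\end{multline}

The next lemma will control large overlaps, which correspond to nearly singular $U$.

\begin{lemma}\label{lem:int}
Let $b,\mu,c>0$, and let $g\ge0$ be a symmetric function of the eigenvalues $u_1,\dots,u_k$ of $U$. Then
\[
\int\frac{g(u)\,dT\,d\Xi\,dU}{\det U^{k+1/2}}\exp\Big(-c\Big[\|T\|+\frac{\|T_a\|^2+\|\Xi_a\|^2}{b^2}+\mu^2\|\Gamma\|^2\Big]\Big)\le C_{k,c}\,\frac{b^{k(k-1)}}{\mu^{k^2}}\int g(u)\prod_i\frac{du_i}{u_i}.
\]
\end{lemma}

\begin{proof}
Diagonalize $U$, which produces a factor $\prod_{i<j}|u_i-u_j|$. Then $\Gamma_{ij}=T_{ij}u_j^{-1/2}-\Xi_{ij}u_i^{-1/2}$. Take as new variables the diagonal of $T$ and the independent entries of $T_a$, $\Xi_a$ and $\Gamma$. Up to a constant, each index $i$ contributes $u_i^{1/2}$ to the Jacobian, and each pair $i<j$ contributes $u_iu_j/|u_i-u_j|$. The Vandermonde factor cancels, and the powers of $\det U$ combine to $\det U^{-1}$. Bound $\|T\|$ from below by the norm of its diagonal and integrate.
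\end{proof}

\subsection{Saddle point analysis}\label{sec:saddle}

Now let $h=N^{-1/3}$ and $\tau=1-b^2h\ge\frac12$, so that $\ell=\sqrt h$ and $\mu=b$. We allow any $p$, any integer $0\le r\le N$, and $Z_0=(1+\tau)\sqrt N+\ell Z$ with complex $Z$.

In the average over $H_0$, a polynomial is integrated against a Gaussian. We may therefore move the contour to $K_0=\sqrt N(1+hK)$ with $K=\Delta+iH$. With $B_0=B/\sqrt h$, for any polynomial $\Upsilon$,
\begin{equation}\label{eq:contour}
\E\big[\Pf(B_0,K_0,B_0^\dagger)^r\,\Upsilon\big]=\frac{N^{pr/2}e^{p\tau N/2+\tr Z/h}}{(2\pi\tau)^{p^2/2}h^{p^2-p/2}}\int dB\,dH\;\Phi_N\Upsilon,
\end{equation}
where
\[
\Phi_N=\Pf(hB,1+hK,hB^\dagger)^r\exp\Big(-\frac{\tr K}{h^2}+\frac{\tr K^2}{2\tau h}-\frac{\|B\|^2}{2h}-\frac{\tr KZ}\tau+\frac{h\tr Z^2}{2\tau}\Big).
\]
By \eqref{eq:logPf}, $\Phi_N\to\Phi$ pointwise when $b$ is fixed and $N-r$ is bounded.

\begin{lemma}\label{lem:bound}
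Let $\Delta\ge\delta>0$ be real symmetric and $h\delta\le\frac12$. Then
\[
\log|\Phi_N|\le\frac{\tr\Delta^3}3+\frac{b^2\tr\Delta^2}{2\tau}-\frac{\re\tr\Delta Z}\tau+\frac{h\re\tr Z^2}{2\tau}+\frac{\|Z-Z^\dagger\|^2}{4\tau^2\delta}-\frac\delta4\big(\|H\|^2+\|B\|^2\big).
\]
The function $\Phi$ obeys the same bound with $h=0$ and $\tau=1$.
\end{lemma}

\begin{proof}
The matrix $1+Q$ in \eqref{eq:Q} is the sum of $P=(1+h\Delta)\oplus(1+h\Delta)$ and an anti-Hermitian matrix of squared norm $2h^2(\|H\|^2+\|B\|^2)$. Factor out $P^{1/2}$ on both sides, and use $|\det(1+A)|\le e^{\|A\|^2/2}$ for anti-Hermitian $A$. This gives
\[
\log|\Pf(hB,1+hK,hB^\dagger)|\le\tr\log(1+h\Delta)+\frac{h^2(\|H\|^2+\|B\|^2)}{2(1+h\delta)^2}.
\]
The right side is positive, so we may replace $r$ by $N=h^{-3}$. The claim follows from
\[
\log(1+t)\le t-\tfrac12t^2+\tfrac13t^3\quad(t\ge0),\qquad 1-(1+h\delta)^{-2}\ge h\delta,\qquad |\im\tr HZ|\le\tfrac12\|H\|\,\|Z-Z^\dagger\|,
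\]
on completing the square in $\|H\|$. For $\Phi$, use $\re\tr K^3=\tr\Delta^3-3\tr\Delta H^2$ and $\re\tr KB^\dagger B\ge\delta\|B\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Constants depend only on $k,b_0,x$. Put $a=1+b_0^2$ and $\delta=64a$. We choose a contour that depends on $U$:
\[
\Delta=(\delta+\tfrac\tau2Y)\oplus(\delta+\tfrac\tau2Y).
\]
By \eqref{eq:scaled} and \eqref{eq:contour},
\begin{equation}\label{eq:weak}
\cP_N^{(k)}=\frac{(1+O(h))\,4^{-k^2}(2\pi)^{-k(2k+1)}}{\omega_k\pi^{k^2-k/2}b^{k(k-1)}\det U^{k+1/2}}\int d\Xi\,dB\,dH\;e^{\Psi_N}\Phi_N\,\E\Upsilon_N ,
\end{equation}
where the remaining mean is over $G$ and $G'$. Since $q(A)=(1-\tau)\|A_s\|^2+(1+\tau)\|A_a\|^2$, the last term of \eqref{eq:Psi} is
\[
-\frac{\|T_a\|^2+\|\Xi_a\|^2}{2b^2}-\frac{\|\Gamma\|^2+h\|T_s\|^2+h\|\Xi_s\|^2}{2(1+\tau)}\le-\cE .
\]
With $\tilde W=W/h=(1+\tau)U(1+(1+\tau)hU)^{-1}$, formula \eqref{eq:L} gives
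\begin{gather*}
\Upsilon_N=\Pf\big(B\otimes\tilde W,\ L,\ B^\dagger\otimes(\tau^2\tilde W+(1+\tau)b^2)\big),\\
L=Z\otimes1-1\otimes\Xi^T+(K-hZ)\otimes\tilde W+1\otimes\tilde W(b^2+\tau Y)-i\sqrt h\,1\otimes\tilde\Theta^T,
\end{gather*}
where $\tilde\Theta=\tilde W^{1/2}\big(G\tilde W^{1/2}+b\sqrt{1+\tau}\,G'(1-W)^{1/2}\big)$.

Let $\Upsilon$ be the value of $\Upsilon_N$ at $h=0$, $\tau=1$, and let $\Psi=\tr(TU-\frac12b^2U^2-\frac13U^3)-\cE$. Then \eqref{eq:main} is \eqref{eq:weak} with the integrand $e^\Psi\Phi\Upsilon$ and without the factor $1+O(h)$. For this integrand we use the contour obtained at $h=0$, $\tau=1$.

\emph{Step 1: decay.} Suppose that the real parts $x_i$ of the eigenvalues of $T$ lie in $(x,a/h]$. We add $\Psi_N$ to the bound of Lemma~\ref{lem:bound}. By the choice of $\Delta$, the terms $\tr TY$ cancel.

By \eqref{eq:chi}, the other terms that contain $Y$ are at most
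\[
C-\frac r2\tr\chi(y)+\frac1{12}\tr Y^3+C\tr Y^2\le C-\frac N{10}\tr\chi(y)\le C_d-d\log(1+\|U\|).
\]
This holds for any fixed $d$ once $N$ is large.

Next, $\tr T^2\le\sum x_i^2$ implies $(h\tr T^2-2\delta\tr T)/\tau\le C-\sum|x_i|$. The identity $\|T\|^2=\tr T^2+2\|T_a\|^2$ implies $\|T\|\le\sum|x_i|+C+\cE/4$. Finally, $\|Z-Z^\dagger\|^2/(4\tau^2\delta)\le\cE/4$. Hence
\begin{equation}\label{eq:env}
|e^{\Psi_N}\Phi_N|\le \mathcal D:=C_d\,(1+\|U\|)^{-d}\exp\big(-\|T\|-\tfrac12\cE-\|H\|^2-\|B\|^2\big).
\end{equation}
In the same way, $|e^\Psi\Phi|\le\mathcal D$ on all of $\Omega_k(x)$.

\emph{Step 2: the Pfaffian.} Put $\Lambda=1+\|T\|+\|U\|+\|H\|+\|B\|+\sqrt\cE$. The matrix $\tilde T=\Xi+U^{1/2}\Gamma$ is similar to $T$, so $\|\tilde T\|^2=\tr T^2+2\|\tilde T_a\|^2$. It follows that $\|\Xi\|\le C\Lambda^{3/2}$.

Write the antisymmetric matrix whose Pfaffian is $\Upsilon_N$ as $\cM+h\cM'+\sqrt h\,\cM''$. Here $\cM$ is the matrix of $\Upsilon$, and $\cM''$ is the term containing $\tilde\Theta$. All three have norm $O(\Lambda^C)$, with an extra factor $\|G\|+\|G'\|$ for $\cM''$.

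These matrices act on pairs of $2k\times k$ matrices, and they have a common approximate null vector. Let $\psi=\binom{U^{-1/2}}0$. Then $Z\psi-\psi\Xi=\binom\Gamma0$. In every other term of the image of $(\psi,0)$, the factor $U^{-1/2}$ is followed by $\tilde W$, $\tilde W^{1/2}$, $U$ or $(\tilde W-2U)/h$, which cancels its singularity. So the three images of $(\psi,0)$ obey the same bound $O(\Lambda^C)$.

On the other hand $\|\psi\|\ge u_{\min}^{-1/2}$, where $u_{\min}$ is the least eigenvalue of $U$. In a real orthonormal basis starting with $(\psi,0)/\|\psi\|$, the first row of each of the three matrices is therefore $O(u_{\min}^{1/2}\Lambda^C)$. Every monomial of a Pfaffian contains an entry of the first row, and terms odd in $\cM''$ have mean zero. Hence
\begin{equation}\label{eq:ups}
|\Upsilon|\le Cu_{\min}^{1/2}\Lambda^C,\qquad |\E\Upsilon_N-\Upsilon|\le Ch\,u_{\min}^{1/2}\Lambda^C .
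\end{equation}
The exponent of $\Lambda$ depends only on $k$.

\emph{Step 3: comparison.} If $h\Lambda^4\le1$, then \eqref{eq:logPf} and the series for $\varphi$ give $e^{\Psi_N}\Phi_N=e^\Psi\Phi\,(1+O(h\Lambda^4))$. If $h\Lambda^4>1$, the difference of the two functions is at most $2\mathcal D\le2h\Lambda^4\mathcal D$. In both cases
\[
\big|e^{\Psi_N}\Phi_N\,\E\Upsilon_N-e^\Psi\Phi\Upsilon\big|\le Ch\,u_{\min}^{1/2}\Lambda^C\,\mathcal D .
\]
Integrating over $\Xi,B,H$ proves the locally uniform estimate.

For large $d$, the powers of $\Lambda$ are absorbed by $\mathcal D$. Since $u_{\min}^{1/2}\le\prod_iu_i^{1/2k}$, Lemma~\ref{lem:int} with $\mu=1$ gives
\[
b^{-k(k-1)}\int\frac{u_{\min}^{1/2}\Lambda^C\,\mathcal D}{\det U^{k+1/2}}\;dT\,dU\,d\Xi\,dB\,dH\le C .
\]
This proves the second bound in \eqref{eq:TV}, and the first one on the set where all $x_i\le a/h$.

On the remaining set $\Lambda\ge1/h$, so the integral of $|\cP_b^{(k)}|$ over it is $O(h)$. A cluster in this set forces $X$ to have an eigenvalue with real part at least $2\sqrt N+N^{1/6}$. The largest eigenvalue of $X_s$ is then at least as large. Now $X_s$ is $\sqrt{(1+\tau)/2}$ times a GOE matrix with off-diagonal variance $1$, for which $\mathbb P(\lambda_{\max}\ge2\sqrt N+t)\le e^{-t^2/4}$ \cite{DS}. So the mass of $\cP_N^{(k)}$ on this set is at most $N^ke^{-N^{1/3}/4}$.
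\end{proof}

\subsection{One eigenvalue}\label{sec:one}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For $k=1$ we have $B^\dagger B=s\cdot1$ and $dB=ds$, where $s=|B_{12}|^2$. The variable $\xi=(\zeta-\Xi)/2$ is centred Gaussian with variance $u/2$. The Pfaffian in \eqref{eq:main} equals $\det(\xi+u(K+u+b^2))+u(u+b^2)s$. Hence
\[
\cP_b^{(1)}=e^{\zeta u-b^2u^2/2-u^3/3}\,\big\langle\tfrac12+u\det(K+u+b^2)+(u+b^2)s\big\rangle_\zeta .
\]
Let $f=\Ai_b$ and $g=f'^2-ff''$. Diagonalizing $H$ shows that the normalized $H$-integrals of $1$, $\tr K$ and $\det K$ are $g$, $-g'$ and $f''^2-f'f'''$, evaluated at $\zeta+s$. The equation $f''=b^2f'+\zeta f$ gives $g'=b^2g-f^2$ and $f''^2-f'f'''=-\zeta g-ff'$. Therefore
\begin{gather*}
\langle1\rangle_\zeta=\cT_3,\qquad \langle\tr K\rangle_\zeta=\int_\zeta^\infty f^2-b^2\cT_3,\\
\langle\det K+s\rangle_\zeta=\tfrac12f^2-\zeta\cT_3,\qquad b^2\langle s\rangle_\zeta=-\cT_3+\int_\zeta^\infty(t-\zeta)f(t)^2dt .
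\end{gather*}
Also $\int_\zeta^\infty tf(t)^2dt=\int_\zeta^\infty ff''+\frac12b^2f^2$ and $2\int_\zeta^\infty ff''=-\cT_3-ff'$. Collecting powers of $u$ gives \eqref{eq:Tar}.

For the lower bound, fix $(\zeta,u)$, use $\Delta=1$ in \eqref{eq:weak}, and keep one more Taylor term. Lemma~\ref{lem:bound} controls the remainder, and
\[
\cP_N^{(1)}=\cP_b^{(1)}+h\,e^{\zeta u-b^2u^2/2-u^3/3}R(\zeta,u)+o(h),
\]
where $R$ is a polynomial in $u$. Its term of highest degree comes from $-Y^3/3=-u^3/3+hu^4+O(h^2)$ and equals $u^7\cT_3(\zeta)$. The function $\cT_3$ is entire, and it is not identically zero because $g'=b^2g-f^2$. Fatou's lemma gives the lower bound.

Finally, \eqref{eq:env} and \eqref{eq:ups} give $|\cP_b^{(1)}|\le Cu^{-1/2}(1+u)^{-1}e^{-|\zeta|/2}$ on $\Omega_1(x)$, uniformly in $b\le1$. The last claim follows from \eqref{eq:TV} by dominated convergence.
\end{proof}

\subsection{The rightmost eigenvalue}\label{sec:right}

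In this section $b$ and $x$ are fixed, and constants do not depend on $k$. Let $\nu=|I_x|$.

\begin{lemma}\label{lem:crowd}
All moments of $\nu$ are bounded uniformly in $N$. Moreover, $P_n:=\limsup_N\mathbb P(\nu\ge n)\le e^{-cn^{5/4}}$ for large $n$.
\end{lemma}

\begin{proof}
A cluster with $\nu$ elements contains $\lfloor\nu/2\rfloor$ disjoint $2$-clusters, and hence at least $\binom{\lfloor\nu/2\rfloor}j$ clusters of size $2j$. The first claim thus follows from \eqref{eq:TV}.

Let $k$ be even. Integrating \eqref{eq:schur} over $S$ shows that $T_0$ has density
\[
\frac{2^{k/2}\,e^{-q(T_0)/2\eps}\;\E|D|}{\omega_k(2\pi)^{k^2/4}(1+\tau)^{k/2}\eps^{k(k-1)/4}\prod_{j=1}^{k/2}(N-2j)!},
\]
where $X'$ is elliptic of size $N-k$. By H\"older's inequality, $\E|D|\le\prod_i(\E|\det(\lambda_i-X')|^k)^{1/k}$, where $\lambda_i$ are the eigenvalues of $T_0$.

By Lemma~\ref{lem:dual}, each of these moments has the form \eqref{eq:contour} with $p=k$ and $r=N-k$. The matrix $Z$ is diagonal, with $k/2$ entries $\zeta_i$ and $k/2$ entries $\bar\zeta_i$. Apply Lemma~\ref{lem:bound} with $\Delta=\delta\ge\max(1,4b^2)$, and integrate over the $2k^2-k$ real coordinates of $(H,B)$. All powers and exponentials of $N$ cancel. We have $\sum_i(\im\zeta_i)^2\le\|T_a\|^2$ and $\omega_k^{-1}\le C^{k^2}k^{k^2/4}$. Letting $N\to\infty$ and using \eqref{eq:TV}, we get for almost every $T$
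\begin{equation}\label{eq:marg}
\int\cP_b^{(k)}(T,U)\,dU\le C^{k^2}k^{k^2/4}\,\delta^{-k^2+k/2}\exp\Big(Ck\delta^3-\delta\tr T-\frac{\|T_a\|^2}{4b^2}\Big).
\end{equation}

Let $k$ and $j$ be the largest even integers not exceeding $n/2$ and $\sqrt n$, respectively. If $\nu\ge n$, there is a $k$-cluster with real parts in $(x,\sqrt n]$, or a $j$-cluster with real parts above $\sqrt n$. We bound the limiting mean number of each kind by \eqref{eq:marg}.

For the first kind take $\delta=k^{1/3}$. Since $2\|T_a\|^2\ge\|T\|^2-kn$, the integral over $T$ costs a factor $C^{k^2}$. The mean number is at most $C^{k^2}k^{-k^2/12}$.

For the second kind take $\delta=c_0n^{1/4}$ with $c_0$ small. Here $\tr T\ge j\sqrt n$ and $\|T\|\le\tr T+\sqrt2\|T_a\|$. The mean number is at most
\[
\exp\big(Cj^2\log j+Cj\delta^3-\tfrac12j\delta\sqrt n\big)\le e^{-cn^{5/4}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:right}]
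Let $|\phi|\le1$. Inclusion--exclusion gives $\phi(I_x)=\sum_{I\subset I_x}\phi^*(I)$, and $|\phi^*(I)|\le2^{|I|}$. Restricting the sum to $|I|\le m$ makes an error of at most
\[
G_m(\nu)=\mathbf 1_{\nu>m}\Big(1+\sum_{j\le m}2^j\binom\nu j\Big)\le2\cdot3^\nu\,\mathbf 1_{\nu>m}.
\]
The function $G_m$ grows polynomially, so $G_m(\nu)$ is uniformly integrable by Lemma~\ref{lem:crowd}. Hence $\limsup_N\E G_m(\nu)\le2\sum_{n>m}3^nP_n$, which tends to zero as $m\to\infty$. Likewise
\[
\sum_k2^k\int_{\Omega_k(x)}\cP_b^{(k)}\le\sum_k2^k\sum_n\binom nkP_n\le\sum_n3^nP_n<\infty .
\]
The mean of the restricted sum converges uniformly in $\phi$ by \eqref{eq:TV}. This proves (i).

Now let $\phi(I)$ be the value of $g$ at the rightmost element of $I$, with $\phi(\emptyset)=0$. In $\phi^*(I)$, the terms with a given rightmost element cancel unless that element is the leftmost one of $I$. This gives \eqref{eq:right}, uniformly over $|g|\le1$.

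It remains to show that no mass escapes to $-\infty$. For a real eigenvalue $\lambda$, let $\eta_\lambda=(-1)^m$, where $m$ is the number of real eigenvalues to its right. In rescaled coordinates put $s(x)=1-2\sum_{\lambda>x}\eta_\lambda\in\{\pm1\}$. For $x<x'$,
\begin{equation}\label{eq:spin}
s(x)s(x')=s(x)+2\sum_{\lambda>x'}\eta_\lambda-4\sum_{\substack{\lambda>x',\ \lambda'>x\\ \lambda'\ne\lambda}}\eta_\lambda\eta_{\lambda'}\operatorname{sgn}(\lambda'-\lambda).
\end{equation}
Apply \eqref{eq:schur} with $k=1$, once for the single sums and twice for the double sum. The signs remove the absolute values. Before rescaling, the two signed intensities are
\[
\frac{e^{-\lambda^2/2(1+\tau)}\,\E\det(\lambda-X')}{2^{N/2}\Gamma(N/2)\sqrt{1+\tau}},\qquad
\frac{e^{-(\lambda^2+\lambda'^2)/2(1+\tau)}(\lambda-\lambda')\,\E\big[\det(\lambda-X'')\det(\lambda'-X'')\big]}{2\sqrt{2\pi}\,(1+\tau)(N-2)!},
\]
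where $X'$ and $X''$ are elliptic of sizes $N-1$ and $N-2$. Use \eqref{eq:contour} with $p=1,2$, Lemma~\ref{lem:bound} and \eqref{eq:HCIZ}. With $f=\Ai_b$, the rescaled intensities converge locally uniformly to
\[
\tfrac12f(\zeta),\qquad \tfrac14\int_0^\infty\big[f(\zeta+t)f'(\zeta'+t)-f'(\zeta+t)f(\zeta'+t)\big]dt .
\]
Their right tails are dominated by the unsigned intensities, which are tight by \eqref{eq:TV}.

Put $\mathcal F(x)=\int_x^\infty f$. Taking means in \eqref{eq:spin} gives
\[
\lim_N\E\,s(x)s(x')=1-\mathcal F(x)+\mathcal F(x')+\int_{x'}^\infty d\zeta\int_0^\infty dt\,\big[f(\zeta+t)f(x+t)+f'(\zeta+t)\mathcal F(x+t)\big].
\]
For $b>0$ the function $f$ decays exponentially at both ends, and its Fourier representation shows that $\int_{\mathbb R}f=1$. So the right side tends to $1-1+\mathcal F(x')-\mathcal F(x')=0$ as $x\to-\infty$.

Given $m$, we can thus choose $x_1>\dots>x_m$ with $\lim_N|\E s(x_i)s(x_j)|\le1/m$ for $i\ne j$. If $I_{x_m}$ is empty, all $s(x_i)$ equal $1$. Hence
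\[
\limsup_N\mathbb P(I_{x_m}=\emptyset)\le\lim_N\E\Big(\frac1m\sum_is(x_i)\Big)^2\le\frac2m ,
\]
which completes the proof of (ii).
\end{proof}

\subsection{The strongly non-normal edge}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Now $\ell=\sqrt\eps$, $Nh^3=h/\eps\to0$ and $\mu\to\infty$. It suffices to treat subsequences along which $\tau$ converges; in limits, $\tau$ stands for its limit. Let $\|T\|\le R$.

Put $\theta=\sqrt{\tau(1+\tau)}$ and $J=1+iH$, and substitute
\[
iH_0=-\sqrt{\tau N}+\frac J{\sqrt{1-\tau}},\qquad B_0=\sqrt{\frac2{(1+\tau)h}}\;B .
\]
Then $K_0=\sqrt N(1+\kappa)$ with $\kappa=h(\eps Z+\theta J)$. The matrix $\beta=B_0/\sqrt N$ satisfies $\beta^\dagger\beta=\eps hs$, where $s=2B^\dagger B/(1+\tau)$. The last fraction in \eqref{eq:scaled} becomes
\begin{equation}\label{eq:sfrac}
\frac1{(1-\tau)^{2k^2}}\Big(\frac2{(1+\tau)h}\Big)^{2k^2-k}\int\frac{dB\,dH}{(2\pi)^{2k^2}}\;\Phi_N\,\E\Upsilon_N ,
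\end{equation}
where now
\[
\Phi_N=\Pf(\beta,1+\kappa,\beta^\dagger)^r\exp\Big(-N\tr\kappa+\frac{\tr J^2}{2(1-\tau)}-\frac N2\|\beta\|^2\Big).
\]
By \eqref{eq:logPf},
\[
\Phi_N\to\exp\tr\Big(\tfrac12J^2-\theta J(Z+s)-\eps\big(\tfrac12Z^2+Zs+\tfrac14s^2\big)\Big).
\]
The integral of this limit against $(2\pi)^{-2k^2}dH$ is $\exp\big((1-\tau)\tr T^2-\tr(Z+B^\dagger B)^2\big)$.

To dominate $\Phi_N$, write $1+Q=P+A+E$. Here $P=1+h\theta$, $E=h\eps(Z\oplus Z^T)$, and $A$ is anti-Hermitian with $t:=\|A\|^2=2h^2\theta^2\|H\|^2+2\|\beta\|^2$. Then
\begin{align*}
\log|\det(P+A)|&\le2p\log P+\frac t{2P^2}-c\min(t,t^2),\\
\log|\det(1+(P+A)^{-1}E)|&\le\re\tr(P+A)^{-1}E+\tfrac12\|E\|^2\le2h\eps\tr Z+Ch^2\eps(1+\|H\|)+Ch\eps t .
\end{align*}
In the second line we expanded $(P+A)^{-1}$ to first order and used that $E$ is block diagonal. Inserting these bounds in $\Phi_N$ gives
\[
\log|\Phi_N|\le C(1+\|H\|)-(\tfrac12-Ch)\|H\|^2-c\theta\|B\|^2+C\eps\|B\|^2-c\min\big(\|B\|^2/h,\ \eps\|B\|^4\big).
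\]
Since $\theta+\eps\ge1$, we conclude that $|\Phi_N|\le Ce^{-c(\|H\|^2+\|B\|^2)}$ for large $N$.

The Pfaffian $\Pf(A,L,A')$ is unchanged when $A$ is multiplied and $A'$ is divided by the same scalar. Hence, by \eqref{eq:L},
\begin{gather*}
\Upsilon_N=\Pf\Big(\frac{2B\otimes W}{(1+\tau)h},\ L,\ B^\dagger\otimes\Big(1+\frac{\tau^2W}\eps\Big)\Big),\\
L=Z\otimes1-1\otimes\Xi^T+\frac\theta\eps J\otimes W+1\otimes\frac{W(1-\tau+\tau y)}{h\eps}-\frac i{\sqrt\eps}\,1\otimes\Theta^T .
\end{gather*}
Write $\Xi=\tilde T-U^{1/2}\Gamma$ and integrate in the variable $\mu\Gamma$, which has the weight $e^{-\|\mu\Gamma\|^2/2}$. Then $\Xi\to\tilde T$, and $\Upsilon_N$ tends to the Pfaffian in \eqref{eq:strong}. Moreover,
\[
\Psi_N+\tfrac12\|\mu\Gamma\|^2\to\tr\big(TU-\tfrac14U^2\big)-\|T_a\|^2-\|\tilde T_a\|^2-(1-\tau)\tr T^2 .
\]
The integral over $\Xi$ contributes $(2\pi)^{k^2/2}\mu^{-k^2}\det U^{k/2}$. Multiplying this by the constants in \eqref{eq:scaled} and \eqref{eq:sfrac} gives the constant in \eqref{eq:strong}. Dominated convergence proves the pointwise limit, and the convergence is bounded on compact sets.

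Finally, \eqref{eq:chi} gives, for any fixed $d$ and large $N$,
\[
e^{\Psi_N}\le C_d(1+\|U\|)^{-d}\exp\Big(-\tfrac12\big(\|T_a\|^2+\|\Xi_a\|^2+\mu^2\|\Gamma\|^2\big)\Big).
\]
Since $W\le2hU$ and $h\le\eps$, the vector $\psi$ of Step~2 again gives $|\E\Upsilon_N|\le Cu_{\min}^{1/2}\Lambda^C$. Here $\Lambda=1+\|U\|+\|H\|+\|B\|+\|\Xi_a\|+\mu\|\Gamma\|$. By Lemma~\ref{lem:int} with $b=1$, the mass of $\cP_N^{(k)}$ on $\{\|T\|\le R\}$ outside a large compact set of matrices $U>0$ is small, uniformly in $N$. Convergence in $L^1$ follows.
\end{proof}

\end{document}
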